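\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\rlct}{rlct}
\DeclareMathOperator{\vol}{vol}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
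\newcommand{\Lef}{\mathbb L}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}

\title[Real and $p$-adic poles]{Real and $p$-adic Poles Need Not Be Poles of the Complex Motivic Zeta Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a real plane curve, every pole of the real motivic zeta function is a pole of the naive motivic zeta function of the complexification. We show that this fails in every dimension $n\geq4$, even for isolated singularities and for the pole given by the real log canonical threshold. The basic example is $(z_1^2+z_2^2+z_3^2-x^2)^2+x^6$. For odd $p$, its Igusa zeta function has a pole at $-5/6$ exactly when $p\equiv3\pmod 4$, while its complex motivic zeta function has no such pole. We also give a complex polynomial whose global motivic zeta function has a pole that is not a pole of any of its local motivic zeta functions.
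\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Local zeta functions}

Let $f\in\Q[x_1,\ldots,x_n]$ be a nonzero polynomial with $f(0)=0$. Denef and Loeser attach to $f$ a motivic zeta function $Z_{f,0}(T)$, which measures the arcs through the origin according to the order of $f$ along them \cite{DL98,DL01}. In this paper, \emph{motivic} always refers to the naive version, which carries no action of roots of unity.

There are parallel constructions over the completions of $\Q$. Over $\Q_p$ one has Igusa's integral $\int|f|^s\,dx$ \cite{Igusa,Denef}. Over $\R$ one has Fichou's zeta function $Z^\beta_{f,0}(T)$, which measures real arcs by the virtual Poincar\'e polynomial \cite{Fichou,MP} and refines a construction of Koike and Parusi\'nski \cite{KP}.

A log resolution over $\Q$ with numerical data $(N_i,\nu_i)$ gives the same candidate poles $-\nu_i/N_i$ for all these functions. The Strong Monodromy Conjecture predicts that the actual poles of the motivic zeta function are roots of the Bernstein--Sato polynomial $b_{f,0}$; see \cite{Nicaise}.

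\subsection{The comparison problem}

The motivic zeta function with coefficients in the Grothendieck ring of varieties over $\Q$ specializes to the real zeta function, and to the $p$-adic ones for almost all $p$. The geometric study of poles, however, usually takes place over $\C$, where the Galois action on the strata of a resolution is lost. This leads to the following question.

\begin{quote}
\emph{Is every pole of the real zeta function of $f$, and the real part of every pole of its $p$-adic zeta function for large $p$, a pole of the motivic zeta function of $f$ over $\C$?}
\end{quote}

A positive answer would reduce the real and $p$-adic forms of the monodromy conjecture to the complex one. The real half asks whether a theorem of Jaudon on curves extends to higher dimension. We do not know of a place where either half is stated as a conjecture. We answer both in the negative for every $n\geq4$. The case $n=3$ is not settled here.

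\subsection{Previous results}

For plane curves the answer is positive. Veys showed that the complex poles come exactly from the strict transform and from the exceptional curves of the minimal resolution that meet the other components at least three times \cite{Veys95}. The remaining curves do not contribute $p$-adic poles either \cite{Loeser,Denef}. Jaudon recently proved that the real poles are those complex poles which arise from a component with real points \cite{Jaudon1}.

In any dimension, minus the log canonical threshold is a pole of the complex motivic zeta function \cite{VZ}, and Budur, de Lorenzo Poza, Shi and Zuo have found further poles that cannot cancel \cite{BLSZ}. Poles of order $n$ and $n-1$ are roots of $b_{f,0}$, by work of Nicaise--Xu \cite{NX} and Esterov \cite{Esterov}.

On the real side, the basic invariant is the real log canonical threshold
\[
\rlct_0(f)=\sup\{c>0: |f|^{-c}\text{ is integrable near }0\in\R^n\}.
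\]
Its relation with real motivic zeta functions is studied in \cite{Jaudon2}. Saito showed that $-\rlct_0(f)$ is a root of $b_{f,0}$, although the real jumping numbers can be disjoint from the nonintegral complex ones \cite{Saito}. We are not aware of an earlier example of a real pole that is absent from the complex motivic zeta function.

\subsection{Main results}

For $n\geq4$, put
\begin{equation}\label{eq:fn}
f_n=(z_1^2+z_2^2+z_3^2-x^2)^2+x^6+w_1^2+\cdots+w_{n-4}^2,
\qquad \lambda_n=\frac{3n-7}{6}.
\end{equation}
The absence of a motivic pole is meant in the strong sense of Definition~\ref{def:pole}: the corresponding denominators can be removed over the localized Grothendieck ring itself.

\begin{maintheorem}[= Theorem~\ref{thm:isolated}]\label{main:real}
For every $n\geq4$ there is a polynomial $F$ in $n$ variables with integer coefficients, whose complex zero locus is singular only at the origin, such that:
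\begin{enumerate}[label=\textup{(\roman*)}]
\item $\rlct_0(F)=\lambda_n$;
\item $-\lambda_n$ is a pole of $Z^\beta_{F,0}$ and of the real topological zeta function, and a root of $b_{F,0}$;
\item $-\lambda_n$ is not a pole of the local or the global motivic zeta function of $F$ over $\C$.
\end{enumerate}
\end{maintheorem}

The polynomial $f_n$ itself satisfies (i)--(iii), but its singularity is not isolated. For $f_n$ we also determine the odd primes at which the pole appears.

\begin{maintheorem}[= Theorem~\ref{thm:padic}]\label{main:padic}
Let $p$ be an odd prime.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $p\equiv3\pmod4$, then $-\lambda_n$ is a pole of $\int_{\Z_p^n}|f_n|^s$.
\item If $p\equiv1\pmod4$, then no Igusa zeta function of $f_n$ over $\Q_p$, for any character and any test function, has a pole with real part $-\lambda_n$.
\end{enumerate}
\end{maintheorem}

Replacing the Galois action by monodromy along a curve gives a statement over $\C$ alone.

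\begin{maintheorem}[= Theorem~\ref{thm:global}]\label{main:global}
There is a complex polynomial in five variables for which $-5/6$ is a pole of the global Hodge and motivic zeta functions, but is not a pole of the local motivic zeta function at any point.
\end{maintheorem}

This cannot happen for topological zeta functions, where the global function is an integral linear combination of the local ones.

\subsection{Outline of the proofs}

Let $Q\subset\mathbb P^3$ be the quadric $z_1^2+z_2^2+z_3^2=x^2$, and let $C\subset Q$ be the conic $x=0$. We compare $f_n$ with $f_n-x^6$ directly on arcs. In the resulting formula, the only denominator belonging to $-\lambda_n$ occurs in a term divisible by
\[
\Delta=[Q]-(\Lef+1)[C].
\]
Over $\C$ we have $Q\simeq\mathbb P^1\times\mathbb P^1$ and $C\simeq\mathbb P^1$, so $\Delta=0$. Over $\R$, the quadric is a sphere and the conic has no points. Over $\mathbb F_p$, the class $\Delta$ counts $0$ or $-2p$ according to $p$ modulo $4$. Adding a general form of large degree makes the singularity isolated without affecting the pole.

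The cancellation has classical relatives. The level sets of an isotropic ternary form are unions of adjoint orbits of $\mathfrak{sl}_2$, and the Shalika germ of the zero orbit vanishes on the split torus but not on elliptic ones \cite{Kottwitz}. The class $\Delta$ is also a motivic principal value integral on a surface in the sense of Veys \cite{Veys06}. The perturbation step uses sums over cones as in \cite{DH}, and is close to the motivic treatment of Iomdin series in \cite{GLM}.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} fixes conventions and resolves $f_n$ away from the origin. Section~\ref{sec:formula} contains the comparison formula. Theorems~\ref{main:real}, \ref{main:padic} and~\ref{main:global} are proved in Sections~\ref{sec:real}, \ref{sec:padic} and~\ref{sec:global}. Section~\ref{sec:questions} lists what remains open.

\section{Preliminaries and candidate poles}\label{sec:prelim}

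\subsection{Motivic zeta functions}

Let $k$ be a subfield of $\C$, and put $\M_k=K_0(\mathrm{Var}_k)[\Lef^{-1}]$, where $\Lef=[\A^1]$. We write $\OO$ for the space of formal power series in $t$, so that $\OO^n$ is the arc space of $\A^n$. The order of a tuple of series is the least order of its entries, and the empty tuple has infinite order.

A cylinder $B\subset\OO^n$ defined modulo $t^{j+1}$ by a constructible set $B_j$ has measure $\mu(B)=[B_j]\Lef^{-n(j+1)}\in\M_k$. For a polynomial $P$ and a subvariety $W\subset\A^n$, set
\[
\int_BT^{\ord P}d\mu=\sum_{j\geq0}\mu\bigl(B\cap\{\ord P=j\}\bigr)T^j,
\qquad
Z_{P,W}(T)=\int_{\{\gamma(0)\in W\}}T^{\ord P}d\mu .
\]
A point $W$ gives the local zeta function, and $W=\A^n$ gives the global one.

\begin{definition}\label{def:pole}
For $S\subset\Q_{>0}$, let $\RR(S)\subset\M_k[\![T]\!]$ be the $\M_k[T]$-algebra generated by the series $(1-\Lef^{-a}T^b)^{-1}$ with $a,b\in\Z_{>0}$ and $a/b\in S$. We say that $-\lambda$ is \emph{not a pole} of $Z$ if $Z\in\RR(\Q_{>0}\setminus\{\lambda\})$.
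\end{definition}

In that case $-\lambda$ is not a pole of the Hodge or topological specialization either; see \cite{RV}.

Let $U\subset\A^n$ be open, and let $\pi:Y\to U$ be a log resolution of $P$ that is an isomorphism outside $P^{-1}(0)$. Write
\[
\operatorname{div}(P\circ\pi)=\sum_iN_iE_i,\qquad K_{Y/U}=\sum_i(\nu_i-1)E_i,
\]
and let $E_I^\circ$ be the usual strata. We call the numbers $\nu_i/N_i$ the \emph{ratios} of $\pi$. Fix $W\subset U$ and $c\in\Z_{>0}^I$. Consider the arcs with origin in $W$ whose lift has contact $c_i$ with $E_i$ for $i\in I$ and misses the other components. By the change of variables formula \cite{DL98,DL01}, they form a cylinder $A_{I,c}$ with
\begin{equation}\label{eq:contact}
\mu(A_{I,c})=\Lef^{-n}(\Lef-1)^{|I|}\,[E_I^\circ\cap\pi^{-1}(W)]\,\Lef^{-\nu\cdot c}.
\end{equation}
Hence $Z_{P,W}\in\RR(S)$, where $S$ is the set of ratios of $\pi$.

\subsection{Real and \texorpdfstring{$p$}{p}-adic zeta functions}

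The virtual Poincar\'e polynomial of the set of real points is a ring homomorphism $\beta:\M_\R\to\Z[u^{\pm1}]$ with $\beta(\Lef)=u$. On a smooth projective variety it is the Poincar\'e polynomial of the real locus with coefficients in $\Z/2$ \cite{MP}. Fichou's zeta function and Jaudon's real topological zeta function are
\[
Z^\beta_{P,0}(T)=u^n\beta\bigl(Z_{P,0}(T)\bigr),
\qquad
Z^{\mathrm{top},\R}_{P,0}(s)=\lim_{u\to1}Z^\beta_{P,0}(u^{-s}).
\]
The number $-\lambda$ is a pole of $Z^\beta_{P,0}$ if this rational function has a pole at $T=u^\lambda$. Every pole of $Z^{\mathrm{top},\R}_{P,0}$ is a pole of $Z^\beta_{P,0}$ \cite[Section~1]{Jaudon1}.

For a locally constant, compactly supported function $\Phi$ on $\Q_p^n$ and a character $\chi$ of $\Z_p^\times$, Igusa's zeta function is the meromorphic continuation of
\[
Z_{P,\Phi}(s,\chi)=\int_{\Q_p^n}\Phi\,\chi(\ac P)\,|P|^s\,dx,
\qquad \ac(a)=ap^{-\ord a}.
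\]
If $\Phi$ is supported in $U(\Q_p)$ and $\pi$ is defined over $\Q$, the real parts of the poles are among the numbers $-\nu_i/N_i$ \cite{Igusa}.

\subsection{Hensel's lemma}

For a tuple $y$, let $\sigma(y)$ be the sum of the squares of its entries. Put
\[
\varphi(T)=\frac{T-1}{1-\Lef^{-1}T},
\qquad\text{so that}\qquad
\Lef\int_{t\OO}T^{\ord\eta}d\mu(\eta)=1+\varphi(T).
\]

\begin{lemma}\label{lem:hensel}
Let $B$ be a cylinder of pairs of arcs $(y,\xi)$, defined by conditions on $y(0)$ and $\xi$ alone. Let $c(\xi)$ be a series whose coefficients are polynomials in the coefficients of $\xi$. Suppose that $y(0)\neq0$ and $\sigma(y)+c(\xi)\in t\OO$ on $B$. Then, for every cylinder $B'$,
\[
\mu\{(y,\xi)\in B:(\sigma(y)+c(\xi),\xi)\in B'\}
=\Lef\,\mu\{(y,\xi,\eta)\in B\times t\OO:(\eta,\xi)\in B'\}.
\]
In particular, $\int_BT^{\ord(\sigma(y)+c(\xi))}d\mu=(1+\varphi(T))\,\mu(B)$.
\end{lemma}

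\begin{proof}
Partition $B$ according to the first index $i$ with $y_i(0)\ne0$, and write $y_i=\sum_jy_{i,j}t^j$. For $j\geq1$, the coefficient $\eta_j$ of $t^j$ in $\sigma(y)+c(\xi)$ equals $2y_{i,0}y_{i,j}$ plus terms that involve no $y_{i,l}$ with $l\geq j$. After truncating $y$ at any level, and $\xi$ at a sufficiently high level, we may therefore use $\eta_1,\eta_2,\ldots$ as coordinates in place of $y_{i,1},y_{i,2},\ldots$. Membership in $B$ does not depend on these coordinates.
\end{proof}

For odd $p$, the usual Hensel lemma gives the same statement over $\Z_p$, with $t$ and $\Lef$ both replaced by $p$.

\subsection{Resolution away from the origin}

Fix $n\geq4$, and put $m=n-3$ and
\[
g=\sigma(z)-x^2,\qquad f_\circ=g^2+\sigma(w),\qquad f=f_\circ+x^6,\qquad \lambda=\frac m2+\frac13 .
\]
Thus $f=f_n$ and $\lambda=\lambda_n$, and the tuple $(g,w)$ has $m$ entries. Let
\[
S_m=\Bigl\{1,\ \frac m2,\ \frac m2+\frac16,\ \frac m2+\frac14,\ \frac m2+\frac12\Bigr\}.
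\]
Then
\begin{equation}\label{eq:notin}
\lambda\notin S_m+\Z .
\end{equation}

\begin{lemma}\label{lem:away}
The polynomials $\sigma(y)$ and $\sigma(y)+x^6$ on $\A^m\times\A^1$, and the polynomials $f_\circ$ and $f$ on $\A^n\setminus\{0\}$, have log resolutions over $\Q$ whose ratios lie in $S_m$.
\end{lemma}

\begin{proof}
For $\sigma(y)$, blow up $y=0$. This gives a divisor with $(N,\nu)=(2,m)$ and, if $m\geq2$, a smooth transverse strict transform.

For $\sigma(y)+x^6$, blow up the singular point three times in succession. After $j$ steps, the total transform in the chart with exceptional coordinate $x$ is $x^{2j}(\sigma(y)+x^{6-2j})$, and it has normal crossings in the other charts. The exceptional data are $(2j,mj+1)$ for $j=1,2,3$.

At a singular point of $f=0$ we have $w=0$ and $gz=0$. If $g=0$, then $x=0$. If $z=0$, then $x^4+x^6=4x^3+6x^5=0$, and again $x=0$. So the singular locus is $\{g=w=x=0\}$. Away from the origin we have $z\neq0$ on this locus. Hence $(g,w,x)$ is a smooth morphism near it, and $f$ is the pullback of $\sigma(y)+x^6$.

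Likewise, $f_\circ$ is the pullback of $\sigma(y)$ by $(g,w)$. This morphism is smooth along the singular locus $\{g=w=0\}$ away from the origin.
\end{proof}

\begin{lemma}\label{lem:homogeneous}
One has $Z_{f_\circ,0}\in\RR(S_m)$. The real parts of the poles of every $Z_{f_\circ,\Phi}(s,\chi)$ lie in $-S_m$.
\end{lemma}

\begin{proof}
We have $f_\circ(tz,tx,t^2w)=t^4f_\circ(z,x,w)$. The arcs through the origin with $\ord w\geq2$ therefore contribute
\[
\Lef^{-2m-2}T^4\bigl(Z_{f_\circ,0}+Z_{f_\circ,\A^n\setminus\{0\}}\bigr)
\]
to $Z_{f_\circ,0}$. On the remaining arcs, $w=ty$ with $y(0)\neq0$, and $t^{-2}f_\circ\equiv\sigma(y)$ modulo $t$. By Lemma~\ref{lem:hensel}, they contribute an element of $\RR(\{1\})$. Solving for $Z_{f_\circ,0}$ and using Lemma~\ref{lem:away} gives the first assertion, since $(2m+2)/4\in S_m$.

For the second, the function $\Phi'=\Phi-\Phi(z/p,x/p,w/p^2)$ vanishes near the origin, and $Z_{f_\circ,\Phi'}=(1-p^{-2m-2-4s})Z_{f_\circ,\Phi}$. Apply Lemma~\ref{lem:away} to $\Phi'$.
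\end{proof}

\section{The comparison formula}\label{sec:formula}

\subsection{The transversal factor}

Define
\[
V(T)=\int_{\OO^m}\bigl(T^{\ord(\sigma(y)+1)}-T^{\ord\sigma(y)}\bigr)d\mu(y).
\]
Let $X_1=\{\sigma=-1\}$ and $X_0=\{\sigma=0\}\setminus\{0\}$, both in $\A^m$. By Lemma~\ref{lem:hensel} and the homogeneity of $\sigma$,
\[
V(T)=1+[X_1]\Lef^{-m}\varphi(T)-\frac{1-\Lef^{-m}+[X_0]\Lef^{-m}\varphi(T)}{1-\Lef^{-m}T^2}.
\]
Over a common denominator this becomes
\begin{equation}\label{eq:V}
V(T)=\frac{\Lef^{-m}(1-T)\,\Theta(T)}{(1-\Lef^{-1}T)(1-\Lef^{-m}T^2)},
\end{equation}
where
\begin{equation}\label{eq:Theta}
\Theta(T)=(1+T)(1-\Lef^{-1}T)-[X_1](1-\Lef^{-m}T^2)+[X_0].
\end{equation}
In particular $V\in\RR(S_m)$.

\subsection{The formula}

Recall that $Q=\{g=0\}\subset\mathbb P^3$, $C=Q\cap\{x=0\}$ and $\Delta=[Q]-(\Lef+1)[C]$.

\begin{theorem}\label{thm:formula}
In $\M_\Q[\![T]\!]$ one has
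\begin{equation}\label{eq:main}
Z_{f,0}-Z_{f_\circ,0}
=\frac{\Lef-1}{\Lef^{3}}\,V(T)
\left([C]\,\frac{\Lef^{-3m-1}T^6}{1-\Lef^{-3m-1}T^6}
+\Delta\,\frac{\Lef^{-3m-2}T^6}{1-\Lef^{-3m-2}T^6}\right).
\end{equation}
For odd $p$, the same identity holds for the integrals of $|f|^s$ and $|f_\circ|^s$ over $(p\Z_p)^n$, with $T=p^{-s}$ and with each class replaced by its number of points over $\mathbb F_p$.
\end{theorem}

\begin{proof}
All arcs in this proof pass through the origin. Put
\[
D_e=\int_{\{\ord x=e\}}\bigl(T^{\ord f}-T^{\ord f_\circ}\bigr)d\mu .
\]
On the cylinder $\{\ord x\geq e\}$, the series $f$ and $f_\circ$ agree modulo $t^{6e}$, so the integrand is divisible by $T^{6e}$. Hence the left side of \eqref{eq:main} is the $T$-adically convergent sum $\sum_{e\geq1}D_e$. Fix $e$, and let
\[
R_e=\{\ord x=e,\ \ord(g,w)\geq3e\}.
\]

\emph{Step 1: arcs outside $R_e$ do not contribute to $D_e$.}
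If $\ord g<\min(\ord w,3e)$, both $f$ and $f_\circ$ have order $2\ord g$. Otherwise $i=\ord w$ satisfies $i\leq\ord g$ and $i<3e$. Write $w=t^iy$. Then
\[
t^{-2i}f=\sigma(y)+t^{-2i}(g^2+x^6),\qquad t^{-2i}f_\circ=\sigma(y)+t^{-2i}g^2 .
\]
These two series have the same constant term. Where it is nonzero, both $f$ and $f_\circ$ have order $2i$. Where it vanishes, Lemma~\ref{lem:hensel} with $\xi=(z,x)$ gives the same integral for both.

\emph{Step 2: $D_e=\mu(R_e)\,T^{6e}\,V(T)$.}
On $R_e$, the order $r=\ord z$ lies between $1$ and $e$, because $r>e$ would give $\ord g=2e$. Fix $r$, write $z=t^ry$, and put
\[
\eta=t^{-2r}g=\sigma(y)-t^{-2r}x^2 .
\]
The condition on $g$ is $\ord\eta\geq3e-2r$, and $3e-2r\geq1$. On the cylinder where $y(0)\neq0$ and $\eta(0)=0$, Lemma~\ref{lem:hensel} allows us to treat $\eta$ as a variable in $t\OO$ independent of $\xi=(x,w)$.

It follows that the condition on $g$ multiplies the measure of this cylinder by $\Lef^{-(3e-2r-1)}$. It also follows that $x^{-3}(g,w)$ is uniformly distributed in $\OO^m$ on $R_e$, because division by the unit $t^{-3e}x^3$ is a linear automorphism at every jet level. The claim now follows from
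\[
f=x^6\bigl(\sigma(x^{-3}(g,w))+1\bigr),\qquad f_\circ=x^6\,\sigma(x^{-3}(g,w)).
\]

\emph{Step 3: the measure of $R_e$.}
The condition on $w$ has measure $\Lef^{-3e(m-1)}$. We compute the factor coming from $(z,x)$.

If $r=e$, the leading coefficients of $(z,x)$ range over the punctured cone over $Q\setminus C$. This contributes
\[
(\Lef-1)[Q\setminus C]\,\Lef^{-4(e+1)}\cdot\Lef^{-(e-1)}=(\Lef-1)[Q\setminus C]\,\Lef^{-5e-3}.
\]
If $r<e$, the leading coefficient of $z$ ranges over the punctured cone over $C$, and that of $x$ is any nonzero scalar. This contributes
\[
(\Lef-1)[C]\Lef^{-3(r+1)}\cdot(\Lef-1)\Lef^{-e-1}\cdot\Lef^{-(3e-2r-1)}
=(\Lef-1)^2[C]\,\Lef^{-r-4e-3}.
\]
Since $(\Lef-1)\sum_{r=1}^{e-1}\Lef^{-r}=1-\Lef^{1-e}$ and $[Q\setminus C]-\Lef[C]=\Delta$, we obtain
\begin{equation}\label{eq:Re}
\mu(R_e)=(\Lef-1)\Lef^{-3}\bigl([C]\,\Lef^{-(3m+1)e}+\Delta\,\Lef^{-(3m+2)e}\bigr).
\end{equation}

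Summing over $e$ proves \eqref{eq:main}. The argument used only scaling and Lemma~\ref{lem:hensel}, so it applies equally over $\Z_p$ for odd $p$ and $\operatorname{Re}s>0$.
\end{proof}

\subsection{Cancellation over the complex numbers}

The ratios $(3m+1)/6$ and $(3m+2)/6$ in \eqref{eq:main} are $m/2+1/6\in S_m$ and $\lambda$. By Lemma~\ref{lem:homogeneous}, only the term containing $\Delta$ can give a pole at $-\lambda$.

\begin{corollary}\label{cor:complex}
Over $\C$, one has $Z_{f,W}\in\RR(S_m)$ for every subvariety $W\subset\A^n$. Hence no number congruent to $-\lambda$ modulo $\Z$ is a pole of the global, or of any local, motivic zeta function of $f$.
\end{corollary}

\begin{proof}
In $\M_\C$ we have $[Q]=(\Lef+1)^2$ and $[C]=\Lef+1$, so $\Delta=0$. Thus $Z_{f,0}\in\RR(S_m)$. Lemma~\ref{lem:away} treats $W\setminus\{0\}$, and \eqref{eq:notin} gives the last assertion.
\end{proof}

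\begin{remark}
For $n=4$, the candidate $-5/6$ comes from the divisor with $(N,\nu)=(6,5)$ obtained by blowing up the origin and then $Q$. The identity $\Delta=0$ reflects the fact that a ruling makes $Q$ a $\mathbb P^1$-bundle over $C$. The two rulings correspond to Atiyah's two small resolutions of the cone $g=0$ \cite{Atiyah}. They are defined over $\Q(\sqrt{-1})$ and are exchanged by conjugation.
\end{remark}

\section{Real poles}\label{sec:real}

\subsection{The basic example}

\begin{proposition}\label{prop:real}
Let $h$ be zero or a real form of degree at least $7$, and put $F=f+h$. Then $\rlct_0(F)=\lambda$. The number $-\lambda$ is a pole of $Z^\beta_{F,0}$ and of $Z^{\mathrm{top},\R}_{F,0}$, and a root of $b_{F,0}$.
\end{proposition}

\begin{proof}
At a real point, either $\sigma(z)\leq2x^2$ or $g\geq\sigma(z)/2$. Hence $f\geq c\,\|(z,x,w)\|^6$ near the origin, for some $c>0$, and therefore $f/2\leq F\leq2f$ near the origin. In particular, $f$ and $F$ have the same order along every real polynomial arc through the origin. So they have the same real zeta functions.

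The varieties $C$, $X_0$ and $X_1$ have no real points, and $Q(\R)$ is a two-sphere. Thus $\beta(\Delta)=1+u^2$, and \eqref{eq:V}--\eqref{eq:main} give
\[
\beta(Z_{f,0})-\beta(Z_{f_\circ,0})
=\frac{(u-1)(1+u^2)}{u^{m+3}}\cdot\frac{1-T^2}{1-u^{-m}T^2}\cdot\frac{u^{-3m-2}T^6}{1-u^{-3m-2}T^6}.
\]
The right side has a pole at $T=u^\lambda$. Putting $T=u^{-s}$ and letting $u\to1$ yields
\[
Z^{\mathrm{top},\R}_{f,0}(s)-Z^{\mathrm{top},\R}_{f_\circ,0}(s)=\frac{4s}{(2s+m)(6s+3m+2)},
\]
which has a pole at $-\lambda$. By Lemma~\ref{lem:homogeneous}, the terms belonging to $f_\circ$ are regular there.

Next we estimate volumes. For $\varepsilon>0$,
\[
\vol\{z\in\R^3:|\sigma(z)-x^2|\leq\varepsilon\}\asymp\varepsilon\max(|x|,\varepsilon^{1/2}).
\]
Integrating over $|x|\leq\varepsilon^{1/3}$ and $|w_i|\leq\varepsilon$ gives $\vol\{f\leq\varepsilon^2\}\asymp\varepsilon^{m+2/3}=\varepsilon^{2\lambda}$ as $\varepsilon\to0$. Let $\psi\geq0$ be a smooth function with small support and $\psi(0)>0$. Then $\int F^s\psi$ converges for $s>-\lambda$ and tends to infinity as $s\downarrow-\lambda$. Hence $\rlct_0(F)=\lambda$.

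The last assertion is a standard consequence; compare \cite{Saito}. Write $b_{F,0}(s)F^s=P(s)F^{s+1}$, and let $P(s)^*$ be the formal transpose. Integration by parts for large $s$, followed by analytic continuation, gives
\[
b_{F,0}(s)\int F^s\psi=\int F^{s+1}P(s)^*\psi\qquad(s>-\lambda).
\]
The right side stays bounded as $s\downarrow-\lambda$, so $b_{F,0}(-\lambda)=0$.
\end{proof}

\subsection{Adding a general form}

In this subsection $k=\C$.

\begin{proposition}\label{prop:perturb}
If $d$ is large and $h$ is a general form of degree $d$ in $n$ variables, then $-\lambda$ is not a pole of $Z_{f+h,0}-Z_{f,0}$.
\end{proposition}

\begin{proof}
By Hironaka's theorem, the resolution of Lemma~\ref{lem:away} extends to a log resolution $\pi:Y\to\A^n$ of $f$ that dominates the blow-up of the origin. Let $E_1,E_2,\ldots$ be its components, and let $a_i$ be the order along $E_i$ of the ideal of the origin. If $a_i=0$, then $\nu_i/N_i\in S_m$.

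Take $d>\max_iN_i$. By Bertini's theorem,
\[
\operatorname{div}(h\circ\pi)=E_0+\sum_{i\geq1}da_iE_i,
\]
where $E_0+\sum_{i\geq1}E_i$ has simple normal crossings. Put $M_i=da_i$ for $i\geq1$, and $(N_0,M_0,\nu_0)=(0,1,1)$. The indices fall into two sets,
\[
J_-=\{i:N_i>M_i=0\},\qquad J_+=\{j:M_j>N_j\},
\]
and every stratum over the origin involves an index of $J_+$.

Apply \eqref{eq:contact} to the product $fh$ with $W=\{0\}$. On $A_{I,c}$ we have $\ord f=N\cdot c$ and $\ord h=M\cdot c$. Suppose that these orders are equal. In local coordinates $y_i=t^{c_i}y_i'$ adapted to the divisor,
\[
f/h=\epsilon(y)\prod_{i\in I}(y_i')^{N_i-M_i},
\]
where $\epsilon$ is a unit. The constant term of $f/h$ is a function on the torus bundle of leading coefficients over $E_I^\circ\cap\pi^{-1}(0)$. Let $U_I$ be the subvariety on which it equals $-1$. It does not depend on $c$.

Choose $j\in I\cap J_+$. Since $N_j\neq M_j$ and $c_j>0$, the higher coefficients of $f/h$ can replace those of $y_j'$ as coordinates, exactly as in Lemma~\ref{lem:hensel}. Therefore
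\[
\int_{A_{I,c}}T^{\ord(f+h)}d\mu=\bigl(\mu(A_{I,c})+\varphi(T)[U_I]\Lef^{-n-\nu\cdot c}\bigr)T^{N\cdot c}.
\]

The arcs with $\ord f<\ord h$ contribute equally to $Z_{f+h,0}$ and $Z_{f,0}$. On the arcs with $\ord h<\ord f$, the order of $f+h$ is that of $h$. We express their contribution as $Z_{h,0}$ minus the contribution of the complementary arcs. This gives
\begin{align*}
Z_{f+h,0}-Z_{f,0}
={}&Z_{h,0}-\sum_I\sum_{N\cdot c\leq M\cdot c}\mu(A_{I,c})T^{M\cdot c}
-\sum_I\sum_{N\cdot c>M\cdot c}\mu(A_{I,c})T^{N\cdot c}\\
&+\varphi(T)\sum_I\sum_{N\cdot c=M\cdot c}[U_I]\Lef^{-n-\nu\cdot c}T^{N\cdot c}.
\end{align*}
In each sum, only finitely many $c$ contribute to a given power of $T$.

Each inner sum runs over the lattice points of a rational cone with some faces removed. Triangulate the cone without adding rays. The sum then has only denominators
\[
1-\Lef^{-\nu\cdot\rho}\,T^{\max(N\cdot\rho,\,M\cdot\rho)},
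\]
where $\rho$ generates an extremal ray. With $\mathbf e_i$ the standard basis vectors, the rays and their ratios are as follows.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $i\in J_-$, the ray $\mathbf e_i$ has ratio $\nu_i/N_i\in S_m$.
\item For $j\in J_+$, the ray $\mathbf e_j$ has ratio $\nu_j/M_j$. This equals $1$ if $j=0$, and otherwise tends to $0$ as $d\to\infty$.
\item For $i\in J_-$ and $j\in J_+$, the ray $(M_j-N_j)\mathbf e_i+N_i\mathbf e_j$ has ratio
\[
\frac{\nu_i}{N_i}+\frac{1}{M_j}\Bigl(\nu_j-N_j\frac{\nu_i}{N_i}\Bigr).
\]
This lies in $S_m+1$ if $j=0$, and otherwise tends to an element of $S_m$.
\end{enumerate}
Finally, $Z_{h,0}\in\RR(\{1,n/d\})$, since one blow-up resolves $h$. The resolution $\pi$ does not depend on $d$. By \eqref{eq:notin}, none of these ratios equals $\lambda$ once $d$ is large.
\end{proof}

\subsection{Completion of the proof}

\begin{theorem}\label{thm:isolated}
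For large $d$ there is a form $h$ of degree $d$ with integer coefficients such that $F=f+h$ has the properties stated in Theorem~\ref{main:real}.
\end{theorem}

\begin{proof}
The linear system spanned by $f$ and the forms of degree $d$ has the origin as its only base point in $\A^n$. By Bertini's theorem, $f+h=0$ is smooth away from the origin for general $h$. Forms with integer coefficients are Zariski dense, so we may choose such a form that also satisfies Proposition~\ref{prop:perturb}, with $d\geq7$.

Proposition~\ref{prop:real} gives (i) and (ii). Corollary~\ref{cor:complex} and Proposition~\ref{prop:perturb} show that $-\lambda$ is not a pole of $Z_{F,0}$ over $\C$. Since $Z_{F,W}\in\RR(\{1\})$ whenever $0\notin W$, assertion (iii) follows.
\end{proof}

\section{\texorpdfstring{$p$}{p}-adic poles}\label{sec:padic}

\begin{theorem}\label{thm:padic}
Let $p$ be an odd prime.
\begin{enumerate}[label=\textup{(\roman*)}]
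\item If $p\equiv3\pmod4$ and $\Phi(0)\neq0$, then $Z_{f,\Phi}(s,1)$ has a simple pole at $-\lambda$.
\item If $p\equiv1\pmod4$, then $Z_{f,\Phi}(s,\chi)$ has no pole with real part $-\lambda$, for any $\Phi$ and $\chi$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:away}, a test function vanishing near the origin gives no pole with real part $-\lambda$. We may therefore take $\Phi$ to be the indicator function of $(p\Z_p)^n$. By Lemma~\ref{lem:homogeneous}, we may also replace $Z_{f,\Phi}$ by $Z_{f,\Phi}-Z_{f_\circ,\Phi}$.

The conic $C$ has $p+1$ points over $\mathbb F_p$. The form $g$ has determinant $-1$, so $Q$ has $(p+1)^2$ points if $p\equiv1\pmod4$, and $p^2+1$ points if $p\equiv3\pmod4$. Accordingly, $\Delta$ specializes to $0$ or to $-2p$.

(i) By Theorem~\ref{thm:formula} and \eqref{eq:V}, it suffices to show that the specialization of $\Theta$ does not vanish at $T=p^\lambda$. It is a polynomial over $\Q$ of degree at most two. It is nonzero, since its linear coefficient is $1-p^{-1}$. The reduced denominator of $\lambda$ is $3$ or $6$, so $p^\lambda$ has degree at least three over $\Q$ and cannot be a root.

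(ii) Choose $e_0\geq1$ such that $\chi$ is trivial on $1+p^{e_0}\Z_p$, and write $\omega(a)=\chi(\ac a)|a|^s$. Let $D_e$ be the integral of $\omega(f)-\omega(f_\circ)$ over the part of $(p\Z_p)^n$ where $\ord x=e$. Let $D_e'$ be the integral of $\omega(\sigma(y)+x^6)-\omega(\sigma(y))$ over $y\in(p\Z_p)^m$ and $\ord x=e$. No single $D_e$ has a pole with real part $-\lambda$, by Lemma~\ref{lem:away}. We claim that
\begin{equation}\label{eq:transfer}
D_e=p^{-2}(p+1)\,D_e'\qquad(e\geq e_0).
\end{equation}

If $\ord g\leq2e$, then $g^2+x^6=\theta^2g^2$ with $\theta\in1+p^{2e}\Z_p$. For fixed $(z,x)$, the substitution $w\mapsto\theta w$ preserves the measure and turns $f$ into $\theta^2f_\circ$. Since $\omega(\theta^2)=1$, this region does not contribute to $D_e$. For the same reason, the region $\ord y_1\leq2e$ does not contribute to $D_e'$.

Now fix $x$ of order $e$. By Hensel's lemma, as in Step 2 of the proof of Theorem~\ref{thm:formula}, the map $z\mapsto g$ pushes the measure of $(p\Z_p)^3$ forward to a measure with constant density on $p^{2e+1}\Z_p$. The counts of leading coefficients in Step 3 do not depend on the leading coefficient of $x$, so this density depends only on $e$. Dividing \eqref{eq:Re} by $(1-p^{-1})p^{-e-3me}$ shows that it is
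\[
p^{-2}\bigl(p+1+\Delta p^{-e}\bigr)=p^{-2}(p+1).
\]
Substituting $y=(g,w)$ proves \eqref{eq:transfer}.

The sum $\sum_{e\geq e_0}D_e'$ is the difference of two Igusa zeta functions, one of $\sigma(y)+x^6$ and one of $\sigma(y)$. By Lemma~\ref{lem:away}, the real parts of its poles lie in $-S_m$, which does not contain $-\lambda$.
\end{proof}

\section{Local and global poles}\label{sec:global}

In this section $k=\C$ and $m=1$. On $\A^5$, with coordinates $(z_1,z_2,z_3,a,b)$, put
\[
x=ab-1,\qquad \tilde g=\sigma(z)-ax^2,\qquad \tilde f=\tilde g^{\,2}+x^6 .
\]
The Hodge zeta function is obtained from the motivic one by applying the Hodge--Deligne polynomial, which sends $\Lef$ to $uv$.

\begin{theorem}\label{thm:global}
The number $-5/6$ is not a pole of $Z_{\tilde f,\xi}$ for any point $\xi\in\C^5$. It is a pole of $Z_{\tilde f,\A^5}$ and of its Hodge specialization.
\end{theorem}

\begin{proof}
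The open set $\{a\neq0\}$ contains $\{x=0\}$, and $(z,a,x)$ identifies it with $\A^3\times\mathbb G_m\times\A^1$. Let $\Gamma=\{z=x=0\}\simeq\mathbb G_m$.

We first work away from $\Gamma$. At a zero of $\tilde f$ with $x\neq0$, exactly one of the factors $\tilde g\pm\sqrt{-1}\,x^3$ vanishes. If $z\neq0$, that factor has a nonzero derivative in $z$. If $z=0$, then $a=\pm\sqrt{-1}\,x\neq0$, and in the coordinates $(z,a,x)$ its derivative in $a$ is $-x^2\neq0$. So such a zero is a smooth point. At a zero with $x=0$ and $z\neq0$, the morphism $(\tilde g,x)$ is smooth. Lemma~\ref{lem:away} now gives
\[
Z_{\tilde f,W}\in\RR(S_1)\qquad\text{for every }W\subset\A^5\setminus\Gamma .
\]

At a point $\xi\in\Gamma$, choose a formal square root of $a$, and substitute $x=ax'$ and $z=a^{3/2}z'$. Then $\tilde f=a^6f_4(z',x')$, so $Z_{\tilde f,\xi}=\Lef^{-1}Z_{f_4,0}$. Corollary~\ref{cor:complex} completes the proof of the first assertion.

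For the second, it remains to compute $Z_{\tilde f,\Gamma}$. Blowing up $\Gamma$ resolves $\tilde g^{\,2}$ on $\{a\neq0\}$, with data $(4,4)$ and $(2,1)$. Hence $Z_{\tilde g^2,\Gamma}\in\RR(S_1)$.

Steps 1 and 2 in the proof of Theorem~\ref{thm:formula} apply with the unit arc $a$ as a further parameter. In Step 3, the value $a(0)\in\mathbb G_m$ joins the leading coefficients, and there is an extra factor $\Lef^{-1}$. The class $[C]$ is replaced by $[C\times\mathbb G_m]=\Lef^2-1$. The class $[Q\setminus C]$ is replaced by
\[
[\{(z,a)\in\A^3\times\mathbb G_m:\sigma(z)=a\}]=\Lef^3-\Lef^2 .
\]
Thus $\Delta=[Q\setminus C]-\Lef[C]$ is replaced by $\Lef-\Lef^2$, and
\[
Z_{\tilde f,\A^5}+\frac{(\Lef-1)^2}{\Lef^3}\,V(T)\,\frac{\Lef^{-5}T^6}{1-\Lef^{-5}T^6}\ \in\ \RR(S_1).
\]
For $m=1$ we have $[X_1]=2$ and $[X_0]=0$, so \eqref{eq:Theta} gives $\Theta(T)=(T-1)(1+\Lef^{-1}T)$. The Hodge specialization of $V$ is therefore finite and nonzero at $T=(uv)^{5/6}$. So the global Hodge zeta function has a pole there, and $-5/6$ is also a pole of $Z_{\tilde f,\A^5}$.
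\end{proof}

\section{Summary and further questions}\label{sec:questions}

In every dimension $n\geq4$, the complex motivic zeta function can miss the pole given by the real log canonical threshold. It can also miss a pole that occurs for half of all primes. The real and $p$-adic monodromy conjectures therefore cannot be deduced from the complex one by an inclusion of sets of poles. By Theorem~\ref{main:global}, the global motivic conjecture cannot be deduced in that way from the local one at closed points. None of our examples contradicts these conjectures: the additional pole of $f_n$ is a Bernstein--Sato root by Proposition~\ref{prop:real}, and along $\Gamma$ the polynomial $\tilde f$ is locally a unit times $f_4$.

The comparison problem has a positive answer for $n=2$ and remains open for $n=3$. Our construction needs a quadric surface inside the first exceptional divisor, so it does not apply to three variables.

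The poles constructed here are simple. It would be interesting to find, for each $n$, the largest possible order of a real pole that is absent over $\C$. One may also ask which sets of primes arise as the set of those $p$ for which a given rational number is the real part of a pole of Igusa's zeta function.

\begin{thebibliography}{99}

\bibitem{Atiyah}
M.~F. Atiyah, \emph{On analytic surfaces with double points}, Proc. Roy. Soc. London Ser. A \textbf{247} (1958), 237--244.

\bibitem{BLSZ}
N.~Budur, E.~de Lorenzo Poza, Q.~Shi and H.~Zuo, \emph{A remarkable subset of poles of the motivic zeta function}, arXiv:2602.13508.

\bibitem{Denef}
J.~Denef, \emph{Report on Igusa's local zeta function}, S\'eminaire Bourbaki, Exp.~741, Ast\'erisque \textbf{201--203} (1991), 359--386.

\bibitem{DH}
J.~Denef and K.~Hoornaert, \emph{Newton polyhedra and Igusa's local zeta function}, J. Number Theory \textbf{89} (2001), 31--64.

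\bibitem{DL98}
J.~Denef and F.~Loeser, \emph{Motivic Igusa zeta functions}, J. Algebraic Geom. \textbf{7} (1998), 505--537.

\bibitem{DL01}
J.~Denef and F.~Loeser, \emph{Geometry on arc spaces of algebraic varieties}, European Congress of Mathematics, Vol.~I (Barcelona, 2000), Progr. Math. 201, Birkh\"auser, 2001, 327--348.

\bibitem{Esterov}
A.~Esterov, \emph{The monodromy conjecture for high-order poles, and norms of residue antiderivatives}, arXiv:2610.22111.

\bibitem{Fichou}
G.~Fichou, \emph{Motivic invariants of arc-symmetric sets and blow-Nash equivalence}, Compos. Math. \textbf{141} (2005), 655--688.

\bibitem{GLM}
G.~Guibert, F.~Loeser and M.~Merle, \emph{Iterated vanishing cycles, convolution, and a motivic analogue of a conjecture of Steenbrink}, Duke Math. J. \textbf{132} (2006), 409--457.

\bibitem{Igusa}
J.~Igusa, \emph{An introduction to the theory of local zeta functions}, AMS/IP Stud. Adv. Math. 14, Amer. Math. Soc., 2000.

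\bibitem{Jaudon1}
T.~Jaudon, \emph{Poles of real motivic zeta functions for curves}, arXiv:2601.02180.

\bibitem{Jaudon2}
T.~Jaudon, \emph{Real log canonical thresholds and real log canonical thresholds with signs}, arXiv:2611.17004.

\bibitem{KP}
S.~Koike and A.~Parusi\'nski, \emph{Motivic-type invariants of blow-analytic equivalence}, Ann. Inst. Fourier \textbf{53} (2003), 2061--2104.

\bibitem{Kottwitz}
R.~Kottwitz, \emph{Harmonic analysis on reductive $p$-adic groups and Lie algebras}, Clay Math. Proc. 4, Amer. Math. Soc., 2005, 393--522.

\bibitem{Loeser}
F.~Loeser, \emph{Fonctions d'Igusa $p$-adiques et polyn\^omes de Bernstein}, Amer. J. Math. \textbf{110} (1988), 1--21.

\bibitem{MP}
C.~McCrory and A.~Parusi\'nski, \emph{Virtual Betti numbers of real algebraic varieties}, C. R. Math. Acad. Sci. Paris \textbf{336} (2003), 763--768.

\bibitem{Nicaise}
J.~Nicaise, \emph{An introduction to $p$-adic and motivic zeta functions and the monodromy conjecture}, arXiv:0901.4225.

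\bibitem{NX}
J.~Nicaise and C.~Xu, \emph{Poles of maximal order of motivic zeta functions}, Duke Math. J. \textbf{165} (2016), 217--243.

\bibitem{RV}
B.~Rodrigues and W.~Veys, \emph{Poles of zeta functions on normal surfaces}, Proc. London Math. Soc. \textbf{87} (2003), 164--196.

\bibitem{Saito}
M.~Saito, \emph{On real log canonical thresholds}, arXiv:0707.2308.

\bibitem{Veys95}
W.~Veys, \emph{Determination of the poles of the topological zeta function for curves}, Manuscripta Math. \textbf{87} (1995), 435--448.

\bibitem{Veys06}
W.~Veys, \emph{Vanishing of principal value integrals on surfaces}, J. Reine Angew. Math. \textbf{598} (2006), 139--158.

\bibitem{VZ}
W.~Veys and W.~A. Z\'u\~niga-Galindo, \emph{Zeta functions for analytic mappings, log-principalization of ideals, and Newton polyhedra}, Trans. Amer. Math. Soc. \textbf{360} (2008), 2205--2227.

\end{thebibliography}

\end{document}
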